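# The least capacity of separation: Dirac's value function for many components and for non-commuting spin densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the transport current of Picone, Sidles, and Garbini, we determine the least separating capacity that any network needs to perform a given separation. The entropy and the number of conserved quantities are arbitrary, diffusion is retained, and currents need not be small. The least capacity is a maximum over a family of convex value functions, and a single function suffices only if the entropy is a sum of one-variable terms. We then solve cases in which no single function suffices. For the $n$-component entropy of mixing, we obtain the cost of sorting an equimolar feed in closed form. For vector spin-½ magnetization, the cost of approaching full polarization is $\tfrac72\zeta(3)$, although Dirac's function diverges there. For $n$-level spins, non-commuting fields reduce the cost of purity $p$ from about $2pn$ to about $2p\ln^2 n$, and both leading constants are sharp.

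## I. Introduction

Hyperpolarizing a spin sample and purifying a mixture raise the same design question: how much equipment does a prescribed separation require? For two components, the answer is given by Dirac's value function (DVF) [1, 2],
$$
(2C-1)\ln\frac{C}{1-C}=2\rho\operatorname{atanh}\rho,\qquad \rho=2C-1,
$$
where $C$ is the concentration. Picone, Sidles, and Garbini [3] derived the DVF from a thermodynamical transport model and applied it to spin magnetization. Their derivation treats one separated quantity with the entropy of mixing. It expands in the current and drops the diffusive term.

For more components, several value functions have been proposed [4–6], and the correct definition remains disputed [7]. Finite-time thermodynamics gives bounds on energy consumption and rules for ordering separations [8]. The closest mathematical work is in information economics, where the DVF appears as the cost of sequential sampling [9]. Bloedel and Zhong [10] show that an optimized information cost is a potential difference exactly when its local cost is a Hessian and incremental learning is optimal. They also give general bounds. In the problems solved here, the local cost is not a Hessian.

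Suppose that separating elements may be connected in any way, with recycling and mixing. Can the least capacity still be found when no single value function exists? It can. Theorem 1 gives a variational formula, from which we obtain the following costs per unit feed.

1. With a field for every species, sorting an equimolar $n$-component mixture to purity $p$ costs exactly
$$
\Phi_n(p)=\frac2n\left[(n-1)(2p-1)\ln\frac{(n-1)p}{1-p}+(n-2)(np-1)\right].\tag{1}
$$
The DVF is the case $n=2$ (Theorem 2).
2. With one field and any feed, the leading high-purity cost is determined by the gaps between neighboring couplings (Theorem 3).
3. With non-commuting fields, the cost stays bounded as $p\to1$. We find it exactly for two levels and to leading order for many levels (Theorem 5).

Theorems 2 and 5 are the main results. Theorem 1 is the tool that proves them. It is related to the dualities for semimartingale transport [11] and for Hessian constraints [12], and its use of the Hahn–Banach theorem to produce a thermodynamic function follows Feinberg and Lavine [13].

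Section II defines the model. Section III derives the variational formula and applies it to mixtures. Section IV determines when a single value function exists, and Section V treats spin magnetization.

## II. A Model of Transport and of Separating Networks

### A. Transport Current

The quantity densities $\rho$ range over an open convex set $\mathcal D$ in a $d$-dimensional affine space. The entropy $s$ is smooth, with $H=-\nabla^2s$ positive definite. Let $\chi=H^{-1}$.

A *drive* $f$ is an imposed gradient of thermodynamic potential. The available drives form a nonzero linear space $E$ of covectors, with a Euclidean norm $\|f\|$ that sets their price. Along a channel with coordinate $r$ and conductance $\Gamma>0$, the current is
$$
j=\Gamma\,\bigl(b_f(\rho)-\partial_r\rho\bigr),\qquad b_f(\rho)=\chi(\rho)f.\tag{2}
$$
The current of [3] is the case $\chi=1-\rho^2$, with drive $c\operatorname{atanh}[\rho_e]_1$ in the notation of that paper. As there, the drive is treated as externally set.

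We assume that the drives can separate every quantity:

**(C)** There is no proper affine subspace to which all the fields $b_f$ are tangent on a nonempty relatively open subset.

This holds automatically if $E$ is *full*, meaning that it contains every covector. In that case we also define the metric
$$
g(u,u)=4\|Hu\|^2.\tag{3}
$$

### B. Networks, Tasks, and Capacity

A *network* consists of finitely many well-mixed cells with states $\rho_a\in\mathcal D$. Cells are joined by finitely many links of two kinds.

- A *bulk flow* carries material in the state of the cell that it leaves.
- A *channel* carries a constant current $j$ and no bulk flow. It has a $C^1$ profile $\rho(r)$ joining the two cell states and a continuous drive $f(r)\in E$, which together satisfy (2).

Feeds may enter any cell, and products leave in the state of their cell. The amount of material and every conserved quantity balance at each cell.

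The *task* performed by the network is the signed measure
$$
\sigma=\sum_{\text{products}}q\,\delta_\rho-\sum_{\text{feeds}}q\,\delta_\rho ,
$$
where $q$ denotes a flow rate. It belongs to the vector space $\mathcal T$ of finitely supported signed measures on $\mathcal D$ with zero mass and zero first moment. The separative power measured by a function $F$ is $\langle F,\sigma\rangle=\int F\,d\sigma$.

The *capacity* of the network is
$$
\sum_{\text{channels}}\int\Gamma\|f\|^2\,dr.
$$
For a binary mixture this is Dirac's maximal separative power [2]. Bulk flow and mixing are free.

The *least capacity* $W(\sigma)$ is the infimum over networks that perform $\sigma$. Networks can be scaled and run side by side, so $W$ is positively homogeneous and subadditive.

### C. Entropy of Mixing

For $n$ species, $\mathcal D$ is the open simplex of mole fractions $x$, and $s=-\sum x_i\ln x_i$. Drives satisfy $\sum f_i=0$, and we take $\|f\|^2=\frac12\sum f_i^2$. For a tangent vector $u$, write $z_i=u_i/x_i$. Then
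$$
(b_f)_i=x_i\Bigl(f_i-\sum_kx_kf_k\Bigr),\qquad
g(u,u)=2\Bigl[\sum z_i^2-\frac1n\Bigl(\sum z_i\Bigr)^2\Bigr].\tag{4}
$$
For $n=2$, $g$ is the second derivative of the DVF in its conventional scaling.

A single drive with distinct $f_i$ already satisfies (C). Its orbits are $x_i(t)\propto x_i(0)e^{tf_i}$, and distinct exponentials are linearly independent on every interval.

## III. Derivation of Value Functions from the Transport Model

### A. A Bound on Separative Power

Call $F:\mathcal D\to\mathbb R$ a *value function* if it is convex and
$$
\nabla^2F(b_f,b_f)\le4\|f\|^2\qquad\text{for all }f\in E,\tag{5}
$$
in the sense of distributions. For full $E$, this says $0\le\nabla^2F\le g$.

First let $F$ be a smooth value function. If $J_a$ is the net channel current into cell $a$, the balance laws give
$$
\sum_{\rm in}q\,(\rho_a-\rho_{\rm in})=J_a,
$$
where the sum runs over incoming feeds and bulk flows. By convexity,
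$$
\sum_{\rm in}q\,[F(\rho_a)-F(\rho_{\rm in})]\le\nabla F(\rho_a)\cdot J_a .
$$
Sum over the cells. Internal flows cancel on the left, leaving $\langle F,\sigma\rangle$. On the right, each channel contributes
$$
\int\nabla^2F(\rho',j)\,dr
=\int\Gamma\Bigl[\tfrac14\nabla^2F(b_f,b_f)-\nabla^2F\bigl(\rho'-\tfrac12b_f,\rho'-\tfrac12b_f\bigr)\Bigr]dr ,
$$
which is at most its capacity. Therefore
$$
\langle F,\sigma\rangle\le W(\sigma).\tag{6}
$$
This is the vector form of Dirac's completion of the square. Appendix A extends (6) to nonsmooth value functions.

### B. Sharpness of the Bound

Appendix B shows that $W$ is finite on $\mathcal T$. Fix a task $\sigma_0$. The Hahn–Banach theorem gives a linear functional $\Lambda\le W$ on $\mathcal T$ with $\Lambda(\sigma_0)=W(\sigma_0)$. Extend $\Lambda$ linearly to all finitely supported measures, and set $F(x)=\Lambda(\delta_x)$. Then $F$ satisfies (6) for every task, with equality at $\sigma_0$.

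We show that any function satisfying (6) for every task is a value function. Mixing two streams costs nothing, so $F$ is convex and hence continuous.

To obtain (5), fix $f$ and $0<\theta<1$, and write $b=b_f$. Take a channel on $[-2\epsilon,2\epsilon]$ with $\Gamma=1$, constant drive $f$, current $b(x)/2$, and $\rho(0)=x$. Its capacity is $4\epsilon\|f\|^2$. Its end states depend smoothly on $(x,\epsilon)$ and satisfy
$$
x_\pm=x\pm\epsilon b(x)+O(\epsilon^2).
$$
Feed the end cells at rate $1/(2\theta\epsilon)$ in the states $x_\pm\mp\theta\epsilon b(x)$, and withdraw products at the same rate. Both cells balance, so (6) gives
$$
\sum_\pm\bigl[F(x_\pm)-F(x_\pm\mp\theta\epsilon b(x))\bigr]\le8\theta\epsilon^2\|f\|^2.\tag{7}
$$
For smooth $F$, the left side is $\theta(2-\theta)\epsilon^2\nabla^2F(b,b)+O(\epsilon^3)$.

For general $F$, integrate (7) against a test function $\varphi\ge0$ and change variables in each of the four terms. The left side becomes $\int F\psi_\epsilon$, where $\psi_\epsilon$ is independent of $F$, smooth in both variables, and supported in a fixed compact set. The smooth case identifies its Taylor expansion:
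$$
\psi_\epsilon=\theta(2-\theta)\epsilon^2\sum_{i,k}\partial_i\partial_k(\varphi\,b^ib^k)+O(\epsilon^3).
$$
Divide by $\theta\epsilon^2$, let $\epsilon\to0$, and then let $\theta\to0$. This gives (5) and proves the following result.

**Theorem 1.** *Under (C), every task $\sigma\in\mathcal T$ can be performed, and*
$$
W(\sigma)=\max\{\langle F,\sigma\rangle:\ F\text{ is a value function}\}.
$$

### C. Dirac's Value Function for $n$ Components

Take the entropy of mixing with full $E$. For $1/n\le t<1$, let $x^i(t)$ have $i$th coordinate $t$ and all other coordinates $\bar t=(1-t)/(n-1)$. We call these segments *rays*.

Along the first ray, $z=(1/t,-1/(1-t),\dots,-1/(1-t))$. Equations (1) and (4) give
$$
g(\dot x^i,\dot x^i)=\frac{2(n-1)}{n\,t^2(1-t)^2}=\Phi_n''(t),\qquad \Phi_n(1/n)=\Phi_n'(1/n)=0.\tag{8}
$$

We extend $\Phi_n$ from the rays to the simplex along level sets of the product of the mole fractions. Let
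$$
L(x)=-\sum\ln(nx_i),\qquad \ell(t)=L(x^1(t)).
$$
The function $\ell$ increases from $0$ to $\infty$. We may therefore define
$$
F_n=\psi\circ L,\qquad\text{where }\ \psi(\ell(t))=\Phi_n(t).\tag{9}
$$

#### 1. An extremal property of the rays

*On each level set of $L$, the sum $\sum x_i^2$ is largest at the ray points.* This is an instance of the equal-variable method [14], and we include a proof.

The level set is compact. Order a maximizer decreasingly, and suppose that $x_2>x_n$. For small $\delta>0$, the cubic
$$
(y-x_1)(y-x_2)(y-x_n)-\delta y
$$
is negative at $0$, positive at $(x_n+x_2)/2$, and negative at $x_2$. It therefore has three positive roots. They have the same sum and product as $x_1,x_2,x_n$, but their sum of squares is larger by $2\delta$. This contradiction shows that $x_2=\dots=x_n$.

#### 2. The function $F_n$ is a value function

Work away from the center of the simplex. For $u\ne0$, put $\alpha=(\sum z_i)^2/|z|^2$. Since $\nabla L\cdot u=-\sum z_i$ and $\nabla^2L(u,u)=|z|^2$, the required inequality $0\le\nabla^2F_n\le g$ reads
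$$
0\le\psi'+\alpha\psi''\le2(1-\alpha/n).\tag{10}
$$
The vector $z$ is orthogonal to $x$. Projecting $(1,\dots,1)$ onto $x^\perp$ gives
$$
0\le\alpha\le n-\frac1{\sum x_i^2}\le\alpha_*,
$$
where $\alpha_*$ is the value of $n-1/\sum x_i^2$ at the ray points with the same $L$.

For fixed $L$, both inequalities in (10) are affine in $\alpha$. It suffices to check the two endpoints.

- **At $\alpha=\alpha_*$.** Along a ray, $z$ lies in the span of $x$ and $(1,\dots,1)$, so it attains $\alpha_*$. Equation (8) then gives $\psi'+\alpha_*\psi''=2(1-\alpha_*/n)>0$.
- **At $\alpha=0$.** By (4), $0<\Phi_n''\le2\ell''$. Both first derivatives vanish at $1/n$, so $0<\psi'=\Phi_n'/\ell'\le2$.

Thus (10) holds. Near the center, the Hessian of $F_n$ is bounded and $\nabla F_n=\psi'\nabla L$ tends to zero. The inequalities therefore hold as distributions on the whole simplex.

#### 3. The least capacity

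Let $1/n\le c<p<1$, and take a unit feed in the state $x^1(c)$. A product with some mole fraction at least $p$ has $L\ge\ell(p)$, by the arithmetic–geometric mean inequality. If every product has this property, (6) shows that the capacity is at least $\Phi_n(p)-\Phi_n(c)$.

For the converse, put $\mu=(c-1/n)/(p-1/n)$. Let $\sigma$ have products $x^i(p)$ at rates $q_i=\mu\delta_{i1}+(1-\mu)/n$, which balance the feed.

Let $G$ be any value function. Subtract an affine function so that $G$ and its gradient vanish at the center. By (8), each function
$$
e_i(t)=\Phi_n(t)-G(x^i(t))
$$
is convex, with zero value and slope at $1/n$. Hence $e_i\ge0$ and $e_1(c)\le\mu e_1(p)$. It follows that
$$
\langle G,\sigma\rangle=\Phi_n(p)-\Phi_n(c)-\sum_iq_ie_i(p)+e_1(c)\le\Phi_n(p)-\Phi_n(c).
$$
Theorem 1 now gives the matching upper bound.

**Theorem 2.** *Let $n\ge2$ and $1/n\le c<p<1$, and let all drives be available. The least capacity that converts a unit feed $x^1(c)$ entirely into products, each with some mole fraction at least $p$, is*
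$$
\Phi_n(p)-\Phi_n(c).
$$
*For the equimolar feed it is $\Phi_n(p)$.*

For fixed $p$, this cost is $2pn+O(\ln n)$, although the entropy removed is at most $\ln n$.

### D. A Single Field

Now let $E=\mathbb Rf$, with $\|f\|=1$ and distinct $f_i$. Put $\gamma_i=\min_{k\ne i}(f_i-f_k)^2$, and let $k(i)$ attain the minimum.

Take a unit feed of any composition $c\in\mathcal D$. Let $\sigma_\epsilon$ have products $(1-\epsilon)\mathbf e_i+\epsilon c$ at rates $c_i$, where the $\mathbf e_i$ are the vertices of the simplex.

The function $x_i\ln(x_i/x_k)$ has Hessian $x_i(z_i-z_k)^2$. Therefore
$$
F=\sum_i\frac4{\gamma_i}\,x_i\ln\frac{x_i}{x_{k(i)}}
$$
is a value function. It has the "total information" form of [10]. Equation (6) gives
$$
W(\sigma_\epsilon)\ge4\ln(1/\epsilon)\sum_i c_i/\gamma_i-O(1).
$$

For the upper bound we adapt the multihypothesis sequential test [15]. Draw an index $I$ with law $c$, and observe $Y_t=f_It+B_t$, where $B$ is an independent Brownian motion. The posterior
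$$
X_i(t)\propto c_i\exp(f_iY_t-f_i^2t/2)
$$
satisfies the filtering equation $dX=b_f(X)\,d\tilde B$, with $\tilde B$ a Brownian motion [16]. Put $\delta=\frac12\epsilon\min c_i$, and let $\tau$ be the first time that $\max X_i\ge1-\delta$.

Let $G$ be a value function, normalized by an affine function so that $G\ge0$ and $G(c)=0$. Apply Itô's formula to the smoothed functions of Appendix A, stopping on exit from compact sets. Removing the smoothing and applying Fatou's lemma gives
$$
\mathbb E\,G(X_\tau)\le2\,\mathbb E\tau.\tag{11}
$$

To bound $\mathbb E\tau$, condition on $I=i$. If $\tau>t$, then $X_k(t)/X_i(t)>\delta/n$ for some $k\ne i$. Moreover,
$$
\ln(X_k/X_i)=\ln(c_k/c_i)+(f_k-f_i)B_t-\tfrac12(f_k-f_i)^2t .
$$
Put $t_i=(2/\gamma_i)\ln(n/(\delta c_i))$. For $t>t_i$, the Gaussian tail bound gives
$$
\mathbb P(\tau>t\mid I=i)\le n\,e^{-\gamma_i(t-t_i)^2/(8t)}.
$$
Integrating yields $\mathbb E[\tau\mid I=i]\le t_i+O(\sqrt{t_i})$.

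It remains to compare $X_\tau$ with the products. Let $\pi_i$ be the probability that coordinate $i$ causes the stop. It is positive because $c_i=\mathbb EX_i(\tau)\le\pi_i+\delta$. Let $y^i$ be the mean of $X_\tau$ on that event.

The matrix $M$ with columns $y^i$ lies within $2\delta\le\frac12$ of the identity in the $\ell^1$ operator norm. Each product can thus be written $x=M\beta$, with $\sum\beta_k=1$ and $\|\beta\|_1\le2$. The weights are nonnegative because $\beta_ky^k_k\ge x_k-2\delta\ge0$. Their flow-weighted average is $M^{-1}c=\pi$. Two uses of Jensen's inequality give
$$
\langle G,\sigma_\epsilon\rangle\le\sum_i\pi_iG(y^i)\le\mathbb E\,G(X_\tau).
$$
Together with (11) and Theorem 1, this proves the following result.

**Theorem 3.** *For a single field and any feed, as $\epsilon\to0$,*
$$
W(\sigma_\epsilon)=4\ln\frac1\epsilon\,\sum_i\frac{c_i}{\min_{k\ne i}(f_i-f_k)^2}+O\Bigl(\sqrt{\ln(1/\epsilon)}\Bigr).
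$$

## IV. On the Generality of a Single Value Function

The DVF gives the exact cost of every binary task with one feed. Call a function $F$ *universal* if $W(\sigma)=\langle F,\sigma\rangle$ for every task with one feed. To find which systems have such a function, assume that $s$ is real-analytic and $\chi$ is bounded. Both assumptions hold for the entropy of mixing.

Suppose that $F$ is universal. The following steps determine the system.

1. **$F$ is a value function.** Every task is a difference $\sigma=\sigma_1-\sigma_2$ of one-feed tasks, with the feed placed at the common mean of the products and feeds of $\sigma$. The inequality $W(\sigma_1)\le W(\sigma)+W(\sigma_2)$ gives (6), so Section III B applies.

2. **$F-G$ is convex for every value function $G$.** Indeed, $\langle G,\sigma\rangle\le\langle F,\sigma\rangle$ whenever $\sigma$ splits one stream into two.

3. **$E$ is full and $\nabla^2F=g$.** Fix $x_0$. Let $M$ be positive definite, with $M(b_f,b_f)<4\|f\|^2$ at $x_0$ for all nonzero $f\in E$. Define
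$$
G(x)=\epsilon\sqrt{\epsilon^2+M(x-x_0,x-x_0)} .
$$
Its Hessian equals $M$ at $x_0$, lies between $0$ and $M$ everywhere, and is uniformly $O(\epsilon)$ outside any fixed neighborhood of $x_0$. So $G$ is a value function for small $\epsilon$. By step 2, for every $\delta>0$ we have $\nabla^2F\ge(1-\delta)M$ near $x_0$.

   If $E$ were not full, $M$ could have arbitrarily large trace. The locally finite measure $\Delta F$ would then dominate every constant near every point, which is impossible. For full $E$, letting $M$ approach $g(x_0)$ gives $\nabla^2F=g$.

4. **The entropy splits.** Use coordinates in which $\|f\|^2=\sum f_i^2$, so that $g=4H^2$. Third derivatives of both $F$ and $s$ are symmetric. Hence
$$
0=\partial_k(H^2)_{ij}-\partial_j(H^2)_{ik}=[\partial_iH,H]_{kj}.
$$
Choose a ball on which the eigenvalue multiplicities of $H$ are constant, and let $P$ be a spectral projection. Since $\partial_iH$ commutes with $H$, it commutes with $P$. Differentiating $[H,P]=0$ then shows that $\partial_iP$ commutes with $H$, and hence with $P$.

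   Differentiating $P^2=P$ now gives $(I-2P)\partial_iP=0$, so $P$ is constant. Thus $H$ is diagonal in one fixed orthonormal basis on the ball, and by analyticity on all of $\mathcal D$. Because $\mathcal D$ is convex, $s=\sum s_i(\rho_i)$.

Conversely, suppose that $E$ is full and $s$ has this form. Let $F=\sum F_i(\rho_i)$, with $F_i''=4(s_i'')^2$. Then $\nabla^2F=g$, so $F-G$ is convex for every value function $G$. Jensen's inequality and Theorem 1 show that $F$ is universal.

**Theorem 4.** *Assume (C), with $s$ real-analytic and $\chi$ bounded. A universal value function exists if and only if $E$ is full and $s=\sum s_i(\rho_i)$ in coordinates orthonormal for the drive norm. In that case, $F_i''=4(s_i'')^2$.*

The choice $s''=-1/(1-\rho^2)$ gives $F=2\rho\operatorname{atanh}\rho$, which is the result of [3].

The entropy of mixing with $n\ge3$ fails the criterion for every drive norm. Its Hessians $\sum u_i^2/x_i$ span an $n$-dimensional space of quadratic forms, since the functions $1/x_i$ are independent and so are the forms $u_i^2$ on $\sum u_i=0$. Forms that are diagonal in one basis span only $n-1$ dimensions. This special case parallels the exceptional status of the binary cost in [10].

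## V. Application to Spin Magnetization Transport

### A. Magnetization Transport Model

The spin system of [3] conserves one component of magnetization. We now consider an idealized mobile medium that conserves the whole single-spin density matrix, as permutation exchange does. We use (2) with one transport rate, neglecting relaxation and precession within a channel.

Thus $\mathcal D$ consists of the positive definite $n\times n$ density matrices, and $s=-\operatorname{tr}\rho\ln\rho$. The drives are all traceless Hermitian matrices, with $\|f\|^2=\frac12\operatorname{tr}f^2$. Restricting states and drives to be diagonal recovers Section III C.

At $\rho=\operatorname{diag}(x)$, let $A$ be a tangent matrix with diagonal $u$. Differentiating $\ln\rho$ gives
$$
g(A,A)=g_{\rm mix}(u,u)+2\sum_{i\ne k}\frac{\ln^2(x_i/x_k)}{(x_i-x_k)^2}\,|A_{ik}|^2,\tag{12}
$$
where $g_{\rm mix}$ is the metric (4). Coincident eigenvalues are treated by continuity.

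For a smooth unitarily invariant $F$, second-order perturbation of the eigenvalues gives the Hessian [17]
$$
\nabla^2F(u,u)+\sum_{i\ne k}\frac{\partial_iF-\partial_kF}{x_i-x_k}\,|A_{ik}|^2 .
$$
Such an $F$ is therefore a value function exactly when its diagonal restriction is a value function for mixing and
$$
0\le(x_i-x_k)(\partial_iF-\partial_kF)\le2\ln^2(x_i/x_k).\tag{13}
$$

Let $Q_n(p)$ be the least capacity that converts a unit feed $I/n$ entirely into products whose largest eigenvalue is at least $p$. The products may have different eigenvectors. A uniform pulse on each stream can align them afterward.

### B. An Upper Bound from Transverse Drives

Put $\rho_t=\operatorname{diag}(x^1(t))$. Approximate the invariant measure on the unitary orbit of $\rho_p$ weakly by finitely supported probability measures. Average each approximation over the finite clock-and-shift group. This preserves convergence and makes the mean exactly $I/n$, so each approximation is an admissible set of products.

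Value functions that vanish with their gradient at $I/n$ share a Lipschitz constant on the convex hull of this orbit. Their integrals therefore converge uniformly over the family. Unitary averaging preserves (5). By Theorem 1,
$$
Q_n(p)\le\sup_F\,[F(\rho_p)-F(I/n)],
$$
where the supremum is over unitarily invariant value functions.

Take such an $F$, which is $C^1$ by Appendix A. For $t>1/n$, perturb $\rho_t$ by $hA$, where $A_{12}=A_{21}=1$ and the other entries vanish. Two eigenvalues move by $\pm h^2/(t-\bar t)+O(h^4)$. Hence
$$
F(\rho_t+hA)-F(\rho_t)=\frac{\partial_1F-\partial_2F}{t-\bar t}\,h^2+o(h^2).
$$
This is at most $\frac12g(A,A)h^2+o(h^2)$. Using (12) and the symmetry among the last $n-1$ eigenvalues, we obtain
$$
\frac{d}{dt}F(\rho_t)=\partial_1F-\partial_2F\le\kappa(t),\qquad \kappa(t)=\frac{2\ln^2(t/\bar t)}{t-\bar t}.
$$
By convexity, the derivative is nondecreasing. Consequently,
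$$
Q_n(p)\le\int_{1/n}^p\ \inf_{t\le t'<1}\kappa(t')\,dt.\tag{14}
$$
The singularity of $\kappa$ at $t=1$ is a squared logarithm, so this bound stays finite as $p\to1$.

Acting transversely to the state is also the idea behind Jacobs's rapid purification by measurement [18]. The dynamics and the cost here are different.

### C. Spin One-Half

Let $r$ be the length of the Bloch vector, and let $a=\operatorname{atanh}r$. The metric $g$ has radial eigenvalue $4a'^2$ and transverse eigenvalue $4a^2/r^2$. Define
$$
F_\perp(r)=4\int_0^r\frac{\operatorname{atanh}^2y}{y}\,dy=\int_0^{2\operatorname{atanh}r}\frac{w^2}{\sinh w}\,dw.\tag{15}
$$
Its transverse Hessian eigenvalue is $F_\perp'/r=4a^2/r^2$. Its radial eigenvalue is
$$
F_\perp''=4a'^2-4(a'-a/r)^2,
$$
which lies in $[0,4a'^2]$ because $0<a/r\le a'$.

Thus $F_\perp$ is an increasing value function, and (6) gives $Q_2(p)\ge F_\perp(2p-1)$. Since $\int_{1/2}^p\kappa\,dt=F_\perp(2p-1)$, equation (14) gives equality. The DVF has second derivative $4a'^2$, so it is strictly larger than $F_\perp$ for every $r>0$.

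Finally, the expansion $1/\sinh w=2\sum_{m\text{ odd}}e^{-mw}$ gives
$$
\lim_{r\to1}F_\perp(r)=4\sum_{m\text{ odd}}m^{-3}=\tfrac72\zeta(3).
$$

### D. Many Levels

#### 1. Upper bound

Let $n$ be large, and put $\delta=1/\ln n$. For $t\ge1-\delta$,
$$
\kappa(t)\le\frac{2\ln^2\bigl(n/(1-t)\bigr)}{1-2\delta}.
$$
Choosing $t'=\max(t,1-\delta)$ in (14) and integrating gives, uniformly in $p$,
$$
Q_n(p)\le\frac{2p\ln^2(n/\delta)}{1-2\delta}+O(1).\tag{16}
$$

#### 2. A value function for the lower bound

Let $100\le N\le n$, so that $N\ge3\ln^2N$. Put $K=2\ln^2N$, and define
$$
F(\rho)=K\min_{\lambda>0}\Bigl[\frac{N\lambda}4+\operatorname{tr}\frac{\rho^2}{\rho+\lambda}\Bigr].\tag{17}
$$
The unique minimizer solves $\sum x_i^2/(x_i+\lambda)^2=N/4$ and depends smoothly on $\rho$. Since $(x_i+\lambda)^2\ge4x_i\lambda$, it satisfies $\lambda\le1/N$.

On diagonal states, minimizing the joint second variation over $\xi=d\lambda/\lambda$ gives
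$$
\nabla^2F(u,u)=K\min_\xi\sum_i\frac{2x_i^2\lambda^2}{(x_i+\lambda)^3}(z_i-\xi)^2 .
$$
Each coefficient in the sum lies in $[0,\lambda]$, and $K\lambda\le2/3$. Since $g_{\rm mix}(u,u)=2\min_\xi\sum(z_i-\xi)^2$, we have $0\le\nabla^2F\le g_{\rm mix}$.

To check (13), let $x_i>x_k$ and put $R=(x_i+\lambda)/(x_k+\lambda)$. Then $1<R\le x_i/x_k$. From $\partial_iF=K[1-\lambda^2/(x_i+\lambda)^2]$, we get
$$
0\le(x_i-x_k)(\partial_iF-\partial_kF)\le K\min\bigl\{1,\ \lambda(R-1)(1-R^{-2})\bigr\}.\tag{18}
$$
If $R\ge N$, the right side is at most $K\le2\ln^2R$. If $R<N$, put $y=\frac12\ln R$ and use
$$
\frac{(R-1)(1-R^{-2})}{\ln^2R}\le
\begin{cases}
2(\sinh y/y)^2<3,&1<R\le e^2,\\[2pt]
R/\ln^2R,&e^2\le R<N.
\end{cases}
$$
Both bounds are at most $N/\ln^2N$. As $\lambda\le1/N$, the right side of (18) is again at most $2\ln^2R$. Thus (13) holds, and $F$ is a value function.

#### 3. Lower bound

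At the feed,
$$
F(I/n)\le K\min_{\lambda>0}\Bigl[\frac{N\lambda}4+\frac1{n\lambda}\Bigr]=K\sqrt{N/n}.
$$
A product with an eigenvalue $x_1\ge p$ has $F\ge Kp$, because $x_1^2/(x_1+\lambda)\ge x_1-\lambda$ and $N\ge4$. Equation (6) therefore gives
$$
Q_n(p)\ge2\ln^2N\,\bigl(p-\sqrt{N/n}\bigr).
$$
The choice $N=n/\ln^2n$ matches (16) to leading order. This completes the proof of the following result.

**Theorem 5.** *For every $n$, the least capacity $Q_n(p)$ stays bounded as $p\to1$. For two levels,*
$$
Q_2(p)=4\int_0^{2p-1}\frac{\operatorname{atanh}^2y}{y}\,dy,\qquad \lim_{p\to1}Q_2(p)=\tfrac72\zeta(3).
$$
*As $n\to\infty$, uniformly for $\frac12\le p<1$,*
$$
Q_n(p)=2p\ln^2n\,\Bigl[1+O\Bigl(\frac{\ln\ln n}{\ln n}\Bigr)\Bigr].
$$

### E. Separative Work for Magnetization

With states and drives diagonal in one basis, the cost is $\Phi_n(p)$. It diverges as $p\to1$ and grows like $2pn$. Non-commuting drives remove the divergence and reduce the growth to $2p\ln^2n$. The functions (15) and (17) are unitarily invariant, so allowing free pulses on the streams inside a network does not change these results.

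These capacities are infima within the stated model. They do not charge for the number of cells or for circulating material. Applying them to a particular spin medium would require accounting for relaxation, precession, and unequal transport rates.

## Appendix A: Smoothing of Value Functions

Let $F_\epsilon$ be the convolution of a value function $F$ with a standard mollifier of radius $\epsilon$. Work on a compact subset of $\mathcal D$. There $F_\epsilon$ is convex and converges uniformly to $F$. Since $F$ is locally Lipschitz, $\Delta F_\epsilon\le C/\epsilon$.

The Hessian of $F$ is a positive semidefinite matrix measure. For $|x-y|\le\epsilon$, write $b_f(x)=b_f(y)+O(\epsilon\|f\|)$ inside the convolution. The Cauchy–Schwarz inequality gives, for any $\delta>0$,
$$
\nabla^2F_\epsilon(b_f,b_f)\le4(1+\delta)\|f\|^2+(1+\delta^{-1})\,C\epsilon^2\|f\|^2\Delta F_\epsilon .
$$
With $\delta=\sqrt\epsilon$, the right side is $(4+O(\sqrt\epsilon))\|f\|^2$. A network visits a compact set of states, so (6) passes to the limit.

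For full $E$, the same estimate shows that $F$ has a locally Lipschitz gradient. It also shows that the second derivative of $F$ along every line segment lies between $0$ and $g$.

## Appendix B: Every Task Can Be Performed

Feasible tasks form a convex cone that contains all mixing tasks. We show that this cone is $\mathcal T$.

**1. Splitting near a drive direction.** Fix $x$ and $f$. Take a channel on $[0,1]$ with $\Gamma=1$, drive $3\epsilon f$, current $\epsilon w$, and initial state $x-\epsilon w$. It ends at $x+\epsilon w$ if
$$
w=\int_0^1b_f(\rho(r))\,dr.
$$
At $\epsilon=0$, the right side equals $b_f(x)$ for every $w$. The implicit function theorem gives a solution $w_\epsilon\to b_f(x)$. Feeding both end cells at unit rate in the state $x$ performs the task
$$
\delta_{x+\epsilon w_\epsilon}+\delta_{x-\epsilon w_\epsilon}-2\delta_x .
$$

**2. Splitting in every direction.** Among finitely supported probability measures $\nu$ for which $\nu-\delta_x$ is feasible, choose one whose support has an affine hull $S$ of maximal dimension.

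Any point $y$ in the convex hull of the support can be added to the support by mixing small portions of the products. Part of that new stream can then be split by step 1. Maximality forces $w_\epsilon$, and hence $b_f(y)$, to be parallel to $S$. By (C), $S$ is the whole space.

Thus $x$ is a convex combination of affinely spanning points, with positive weights $\nu_k$. For every sufficiently small $h$, the points $x\pm h$ are convex combinations of the same points, with weights $\nu_k\pm\beta_k$. Mixing accordingly shows that $\delta_{x+h}+\delta_{x-h}-2\delta_x$ is feasible.

**3. General tasks.** A task supported on a line is the second derivative of a compactly supported piecewise linear function $U$. The splits of step 2 correspond to positive tent functions, and there is one centered at every point.

By compactness, a finite positive combination $T$ of these tents satisfies $T\ge U$. The function $U-T$ is piecewise linear and nonpositive, so it is a sum of negative hat functions. Each of these corresponds to mixing two streams. Hence $U''=T''+(U-T)''$ is feasible.

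Finally, merge the products of a general task two at a time until only their mean remains, and do the same with its feeds. The two means agree. This expresses the task as a finite sum of tasks supported on lines, each of which is feasible.
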